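\documentclass[11pt]{article}
\usepackage[top=28mm,bottom=28mm,left=32mm,right=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{example}{Example}[section]

\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dF}{\pmb{\delta}_F}
\newcommand{\U}{\mathcal{U}}

\title{The Threshold for Integer-Valued Coarse Dimension\\ in Pseudofinite Difference Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which coarse pseudofinite dimensions occur in any infinite ultraproduct of the difference fields $(\FF_{q^n},\Frob_q)$. For $n>1$, all definable sets have integer dimension exactly when $n$ exceeds every tower of exponentials of fixed height over $q$. If $n$ is infinite and below this threshold, every non-negative real number occurs. We also disprove Zou's conjecture that the coarse dimension of a complete type equals its transformal transcendence degree, and give the algebraic description that replaces it above the threshold.
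\end{abstract}

\section{Introduction}

Counting in finite structures induces notions of dimension on their ultraproducts. The basic example is the theorem of Chatzidakis, van den Dries and Macintyre \cite{CDM}: a non-empty definable set in a finite field $F$ has size comparable to an integer power of $|F|$, uniformly in families. In the terminology of \cite{HW,Hr}, it follows that the \emph{coarse dimension} $\dF(D)=\operatorname{st}(\log|D|/\log|F|)$ is integer-valued in a pure ultraproduct of finite fields.

Once an automorphism is added to the language, the outcome depends on the finite fields chosen. Ryten \cite{Ry} proved the analogue of \cite{CDM} for certain classes in which the automorphism is a fractional power of the Frobenius. Zou \cite{Zou} introduced a family $\mathcal S$ of ultraproducts $\prod_p(\FF_{p^{k_p}},\Frob_p)/\U$ with $k_p\geq f(p,p)$. The function $f$ is assembled from the constants of \cite{CDM}, and no explicit bound on it is given. Her main theorem says that $\dF$ is integer-valued and definable in every member of $\mathcal S$. In \cite[Section 3]{Zou} she conjectured that the coarse dimension of a tuple is always its transformal transcendence degree. She stated the quantifier-free case separately, as Conjecture 3.1, and derived the existential case from it. Hils, Hrushovski, Ye and Zou \cite[Theorem C]{HHYZ} proved the quantifier-free case for all ultraproducts of finite difference fields $(F,\Frob_q)$ in which $q$ and $\log|F|/\log q$ tend to infinity.

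This leaves two questions about arbitrary formulas. How fast must the fields grow for $\dF$ to be integer-valued? And does the conjecture hold for complete types?

We answer the first question for all infinite ultraproducts of the fields $(\FF_{q^n},\Frob_q)$, in every characteristic and at every rate of growth. Let $\exp_h$ be the $h$-th iterate of $t\mapsto 2^t$, and regard $q$ and $n$ as non-standard integers. Theorem \ref{thm:main} shows that the set of dimensions of non-empty definable sets is
\[
\begin{cases}
\frac1n\NN&\text{if $n$ is finite,}\\
\mathbb R^{\geq0}&\text{if $n$ is infinite and $n\leq\exp_h(q)$ for some $h\in\NN$,}\\
\NN&\text{if $n>\exp_h(q)$ for all $h\in\NN$.}
\end{cases}
\]
In Zou's setting, with $k_p\geq 2$, the conclusion of her theorem therefore holds if and only if $\log^*k_p-\log^*p\to+\infty$ along $\U$. The last case comes from an estimate valid in all finite difference fields (Theorem \ref{thm:count}). Its constant is a tower of height linear in the quantifier rank, and this order of height is optimal. We also treat other powers of the Frobenius (Corollary \ref{cor:general}), although for those our classification is not complete.

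The answer to the second question is negative. In every ultraproduct covered by \cite[Theorem C]{HHYZ}, and so in every member of $\mathcal S$, some $\forall\exists$-definable set of dimension $0$ contains an element that is transformally transcendental over its parameters (Theorem \ref{thm:counter}). Above the threshold, $\dF$ still has an algebraic meaning: one must replace difference polynomials by all polynomials whose degree is bounded by a tower over $q$ (Theorem \ref{thm:closure}).

For the estimate we follow \cite{Zou} in replacing $\sigma(t)$ by $t^q$. We then need to know how the constants of \cite{CDM} depend on the degrees in a formula. Fried, Haran and Jarden \cite{FHJ} made these constants effective by Galois stratification. We give a short elimination procedure in the same spirit, in which each quantifier costs a fixed number of exponentials. The negative results rest on the observation that the linear span of a definable set over the fixed field is definable. This allows a fixed number of quantifiers to gain an exponential.

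Section \ref{sec:above} treats fields above the threshold. Section \ref{sec:below} treats those below it and completes the classification. Section \ref{sec:dep} concerns the conjecture and its replacement. Section \ref{sec:wild} extends Zou's non-tameness results to finite fixed fields and discusses what remains open.

\medskip\noindent\emph{Notations:} $\mathcal L_\sigma$ is the language of rings with a function symbol $\sigma$, and $\Frob_q$ is the map $x\mapsto x^q$. We write $|x|$ and $|\varphi|$ for the lengths of a tuple and of a formula. Powers are written out as products, and displayed variables count towards $|\varphi|$ even if they do not occur. The \emph{rank} of a formula is its quantifier rank. An \emph{instance} of $\varphi(x,y)$ is a formula $\varphi(x,a)$. We let $\log^*t$ be the least $h$ with $t\leq\exp_h(1)$. Results of \cite{Zou} are numbered as in the arXiv version.

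\section{Coarse dimension above the threshold}\label{sec:above}

The aim of this section is to estimate the size of any definable set in a finite difference field, up to a factor that is a tower over $q$. We first fix the setting.

\begin{definition}
A \emph{pseudofinite difference field} will mean an infinite ultraproduct
$(F,\sigma)=\prod_{i\in\NN}(F_i,\Frob_{q_i})/\U$, where $F_i$ is a finite field and $q_i>1$ is a power of its characteristic $p_i$. Cardinalities and degrees are understood in the non-standard sense. Put
\[
q:=(q_i)/\U,\qquad k:=\operatorname{Fix}(\sigma),\qquad n:=[F:k],\qquad \lambda:=\frac{\log|F|}{\log q}.
\]
We use the same letters for a single finite difference field. Since $|k|\leq q$, we have $n\geq\lambda$.

Let $\mathcal T$ be the family of those $(F,\sigma)$ with $F_i=\FF_{q_i^{n_i}}$ for some $n_i\geq1$. In $\mathcal T$ we have $|k|=q$ and $n=\lambda$. Note that $\mathcal S\subseteq\mathcal T$.
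\end{definition}

\begin{definition}
For positive non-standard reals, write $a\preceq b$ if $a\leq\exp_h(b)$ for some standard $h$.
\end{definition}

This relation is transitive. For $b\geq2$, it holds exactly when $\log^*a-\log^*b$ is bounded above by a standard number. The integers $a\preceq b$ are closed under sums, products and exponentiation.

\begin{definition}
For a non-empty definable set $D$, let $\dF(D):=\operatorname{st}(\log|D|/\log|F|)$. For a tuple $a$, let $\dF(a/A)$ be the infimum of $\dF(D)$ over the $A$-definable sets $D$ containing $a$. We call $\dF$ \emph{definable} if it takes finitely many values on the instances of each formula, each value on an $\emptyset$-definable set of parameters. We call it \emph{additive} if always $\dF(ab/A)=\dF(a/Ab)+\dF(b/A)$.
\end{definition}

\begin{fact}[{\cite[Lemma 2.2]{Zou}, \cite[Lemma 2.10]{Hr}}]\label{fact:def}
If every non-empty definable subset of $F$ has dimension $0$ or $1$, then $\dF$ is definable and additive.
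\end{fact}

Until Theorem \ref{thm:count} is proved, $F$ is a finite field of characteristic $p$ with $Q$ elements, $K$ is its algebraic closure, and $\Phi:=\Frob_Q$. A quantity is \emph{bounded in $s$} if it is at most $\exp_c(s)$ for an absolute constant $c$. The degree of a Zariski closed set is the sum of the degrees of its irreducible components.

\begin{fact}[\cite{He}]\label{fact:heintz}
\leavevmode
\begin{enumerate}
\item A parameter-free ring formula of length at most $s$ is equivalent in $K$ to a Boolean combination of polynomial equations over $\FF_p$, whose number and degrees are bounded in $s$.
\item Closed sets $V,W\subseteq K^N$ satisfy $\deg(V\cap W)\leq\deg V\cdot\deg W$.
\item An irreducible closed set $V$ is the common zero set of polynomials of degree at most $\deg V$.
\end{enumerate}
\end{fact}

Suppose that $W$ is defined in $K$ by an instance of a formula of length at most $s$. By (1), it is a union of boundedly many sets $\{f_1=\dots=f_t=0,\ g\neq0\}$, with $t$ and all degrees bounded in $s$. By (2), the degree of its closure $\overline W$ is bounded in $s$. So is $|W|$ if $W$ is finite, and so is $|\overline W\setminus W|$ if $\dim W\leq1$.

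\begin{fact}[{\cite[Lemma 2.1 and Theorem 7.1]{CM}}]\label{fact:LW}
Let $V\subseteq K^N$ be a closed set over $F$ of dimension $d$ and degree $\Delta$. Then $|V(F)|\leq\Delta Q^d$. If $V$ is absolutely irreducible, $d>0$ and $Q>2(d+1)\Delta^2$, then
\[
\bigl||V(F)|-Q^d\bigr|\leq\Delta^2Q^{d-1/2}+5\Delta^{13/3}Q^{d-1}.
\]
\end{fact}

We will describe definable subsets of $F^r$ through the action of $\Phi$ on finite sets definable in $K$. The following sets take the place of the Galois formulas of \cite{FHJ}.

\begin{definition}
A set $D\subseteq F^r$ is \emph{$s$-basic} if there is a parameter-free ring formula $\theta(y,z,z')$ of length at most $s$, with $|z|=|z'|$, such that $\theta(a,z,z')$ has finitely many solutions in $K$ for every $a\in K^r$, and
\[
D=\{a\in F^r: K\models\theta(a,z,\Phi(z))\text{ for some }z\in K^{|z|}\}.
\]
\end{definition}

\begin{lemma}\label{lem:boolean}
A Boolean combination of at most $s$ many $s$-basic subsets of $F^r$ is $s'$-basic, with $s'$ bounded in $s$.
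\end{lemma}

\begin{proof}
For an intersection, take the conjunction of the formulas, with disjoint tuples $z,z'$.

For the complement of $D$, let $Z_a:=\{z:K\models\exists z'\,\theta(a,z,z')\}$. This set has at most $M$ elements, with $M$ bounded in $s$. It is $\Phi$-invariant when $a\in F^r$. Let $w=(z_1,\dots,z_M)$ and $w'=(z'_1,\dots,z'_M)$. Let $\theta'(y,w,w')$ say that one of the following holds:
\begin{itemize}
\item $Z_y$ is empty and $w=w'=0$;
\item both $w$ and $w'$ list $Z_y$, possibly with repetitions, and $\neg\theta(y,z_j,z'_j)$ for all $j$.
\end{itemize}
Then $\theta'$ has length bounded in $s$ and exhibits $F^r\setminus D$ as a basic set.

A Boolean combination is a union of at most $2^s$ intersections of the given sets and their complements. By De Morgan's law, a fixed number of rounds of the two constructions suffices.
\end{proof}

\begin{lemma}\label{lem:project}
There is $s'$, bounded in $s$, with the following property. Suppose that $Q\geq s'$ and that $D\subseteq F\times F^r$ is $s$-basic. Put $D_a:=\{b:(b,a)\in D\}$. Then:
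\begin{enumerate}
\item the set $\{a\in F^r:D_a\neq\emptyset\}$ is $s'$-basic;
\item for each $a\in F^r$, either $|D_a|\geq Q/s'$, or there is $P\in\FF_p[X,Y_1,\dots,Y_r]$ of degree at most $s'$ such that $P(X,a)$ is non-zero and vanishes on $D_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof ``bounded'' means bounded in $s$. Let $\theta(x,y,z,z')$ exhibit $D$ as a basic set. Choose a bounded $M\geq1$ such that every set $Z_{b,a}:=\{z:K\models\exists z'\,\theta(b,a,z,z')\}$ has at most $M$ elements, and put $\ell:=M!$. For $a\in K^r$, let $W_a\subseteq K^N$ consist of the tuples $(b,z_0,\dots,z_{\ell-1})$ such that
\[
z_j\in Z_{b,a}\text{ for all }j,\qquad K\models\theta(b,a,z_j,z_{j+1})\text{ for some }j\in\mathbb Z/\ell\mathbb Z.
\]
The projection $\pi$ to the first coordinate has fibres of size at most $M^\ell$ on $W_a$, so $\dim W_a\leq1$. Choose a bounded $\Delta$ that is at least $\deg\overline{W_a}$ and $|\overline{W_a}\setminus W_a|$ for all $a$.

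The set $W_a$ is invariant under the shift $\tau(b,z_0,\dots,z_{\ell-1}):=(b,z_1,\dots,z_{\ell-1},z_0)$. If $a\in F^r$, it is also invariant under $\Psi:=\tau^{-1}\Phi$, and
\begin{equation}\label{eq:fixed}
D_a=\pi\{w\in W_a:\Psi(w)=w\}.
\end{equation}
Indeed, $\Psi(w)=w$ says that $b\in F$ and $z_{j+1}=\Phi(z_j)$ for all $j$, which gives $\supseteq$. Conversely, let $z$ witness $b\in D_a$. As $\Phi$ permutes $Z_{b,a}$, we have $\Phi^\ell(z)=z$. So $(b,z,\Phi(z),\dots,\Phi^{\ell-1}(z))$ is a fixed point of $\Psi$ in $W_a$.

Next we describe the components of $\overline{W_a}$ by formulas of bounded length. The polynomials on $K^N$ of degree at most $\Delta$ form a space of bounded dimension $e$, which we identify with $K^e$ using the monomial basis. For an $e\times e$ matrix $c$, let $V(c)$ be the common zero set of its rows. Call $c$ a \emph{code} if it is in reduced row echelon form and its rows span the space of all polynomials of degree at most $\Delta$ vanishing on $V(c)$. A set has at most one code, and if $c$ codes $V$ then $\Phi(c)$ codes $\Phi(V)$. The empty set has a code, and by Fact \ref{fact:heintz}(3) so does every component of $\overline{W_a}$.

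A coded set lies in a component of $\overline{W_a}$, or is empty, exactly when it lies in some member of every cover of $W_a$ by $\Delta$ coded sets. One direction follows from irreducibility, and the other by taking the cover by the components. The components are thus the maximal non-empty coded sets with this property, and the curves among them are those with more than one point. All these conditions are expressed by formulas of bounded length. The same is then true of membership in the finite set
\[
B_a:=\{w\in W_a:\{w\}\text{ is a component of }\overline{W_a}\text{, or }w\text{ lies on two components}\}.
\]

Now fix $a\in F^r$. The map $\Psi$ permutes the components of $\overline{W_a}$, and there are two cases.

\emph{Case 1: some one-dimensional component $C$ satisfies $\Psi(C)=C$.} The map $\Psi$ is a $\Phi$-semilinear bijection of $K^N$. By Lang's theorem for $\mathrm{GL}_N$, it fixes a basis. In the corresponding coordinates $\Psi$ becomes $\Phi$, so $C$ becomes an absolutely irreducible curve over $F$ of degree at most $\Delta$. By Fact \ref{fact:LW}, once $Q$ exceeds a bounded number, $C$ has at least $Q/2+\Delta$ points fixed by $\Psi$. At least $Q/2$ of them lie in $W_a$. By \eqref{eq:fixed}, $|D_a|\geq Q/(2M^\ell)$.

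\emph{Case 2: there is no such component.} A fixed point of $\Psi$ on a one-dimensional component $C$ also lies on $\Psi(C)\neq C$. Hence every fixed point in $W_a$ belongs to $B_a$, and $D_a\subseteq\pi(B_a)$.

It follows that $D_a\neq\emptyset$ if and only if
\begin{itemize}
\item there are codes $c,c'$ of one-dimensional components with $V(c')=\tau V(c)$ and $c'=\Phi(c)$, or
\item there are $w\in B_a$ and $w'=\tau(w)$ with $w'=\Phi(w)$.
\end{itemize}
Each condition defines a basic set by a formula of bounded length. Lemma \ref{lem:boolean} gives (1).

For (2) it remains to consider Case 2. By Fact \ref{fact:heintz}(1), write ``$x\in\pi(B_y)$'' as a Boolean combination of boundedly many equations $P_j(x,y)=0$ of bounded degree over $\FF_p$. Let $P$ be the product of those $P_j$ with $P_j(X,a)\neq0$. The infinitely many elements of $K$ that are not roots of $P(X,a)$ all satisfy the same equations $P_j(x,a)=0$. As $\pi(B_a)$ is finite, none of them lies in it.
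\end{proof}

\begin{corollary}\label{cor:onevar}
There is an absolute constant $C$ with the following property. Let $\varphi(x,y)$ be a ring formula of length at most $s$ and rank at most $\rho$, with $|x|=1$. Put $T:=\exp_{C(\rho+1)}(s)$ and suppose $Q\geq T$. Then for each $a\in F^{|y|}$, either $|\varphi(F,a)|\geq Q/T$, or there is a polynomial $P(X,Y)$ over $\FF_p$ of degree at most $T$ such that $P(X,a)$ is non-zero and vanishes on $\varphi(F,a)$.
\end{corollary}

\begin{proof}
An atomic formula $\alpha$ defines a basic set, by means of $\alpha\land z=0\land z'=0$. A formula of rank $j+1$ is a Boolean combination of atomic formulas and formulas $\exists u\,\psi$ with $\psi$ of rank at most $j$. So each level of rank costs one application of Lemma \ref{lem:project}(1) and one of Lemma \ref{lem:boolean}, and adds an absolute constant to the height of the tower. Finish by applying Lemma \ref{lem:project}(2).
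\end{proof}

\begin{theorem}\label{thm:count}
There is an absolute constant $C$ with the following property. Let $\varphi(x,y)$ be an $\mathcal L_\sigma$-formula of rank $\rho$, with $|x|=r\geq1$. Let $(F,\Frob_q)$ be any finite difference field, and put $T:=\exp_{C(\rho+r)}(q+|\varphi|)$. Whenever $\varphi(F^r,a)$ is non-empty, there is $d\in\{0,\dots,r\}$ with
\[
T^{-1}|F|^d\leq|\varphi(F^r,a)|\leq T|F|^d.
\]
\end{theorem}

\begin{proof}
Replace every term $\sigma(t)$ by $t^q$. The result is a ring formula of rank $\rho$ whose length $s$ is bounded in $q+|\varphi|$.

To pass from one variable to several, we use the test from \cite[Lemma 2.2]{Zou}. Call $S\subseteq F$ \emph{wide} if every element of $F$ has the form $(u_1-u_2)/(u_3-u_4)$ with all $u_j\in S$. If $S$ is wide, then $|S|^4\geq Q$. If $|S|^2>Q$, then $S$ is wide, because no map $(u,v)\mapsto u-zv$ is injective on $S^2$.

Given $\psi(x_1,\dots,x_j,y)$, let $\psi^1(x_1,\dots,x_{j-1},y)$ say that the fibre in the variable $x_j$ is wide. Let $\psi^0$ say that it is non-empty and not wide. Each operation adds at most $5$ to the rank and multiplies the length by at most an absolute constant. So there is a single $T_0=\exp_{C'(\rho+r)}(s)$, with $C'$ absolute, that serves in Corollary \ref{cor:onevar} for all formulas obtained from $\varphi$ by fewer than $r$ such operations.

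If $Q\leq T_0^4$, the theorem holds with $d=0$ and any $T\geq T_0^{4r}$. Suppose $Q>T_0^4$. Each fibre has at most $T_0$ elements or at least $Q/T_0$ elements, and it is wide exactly in the second case. Thus the fibres over points satisfying $\psi^\epsilon$ have size within a factor $T_0$ of $Q^\epsilon$, for $\epsilon=0,1$. By induction on $j$, every non-empty subset of $F^j$ defined by an instance of one of our formulas has size within a factor $(2T_0)^j$ of $Q^d$, for some $d\in\{0,\dots,j\}$. The case $j=r$ proves the theorem.
\end{proof}

\begin{corollary}\label{cor:above}
Let $(F,\sigma)$ be a pseudofinite difference field with $|F|\not\preceq q$. Then $\dF$ is integer-valued, definable and additive.
\end{corollary}

\begin{proof}
For a fixed formula, the number $T$ of Theorem \ref{thm:count} satisfies $T^j\preceq q$, hence $T^j<|F|$, for all $j\in\NN$. So $\log T/\log|F|$ is infinitesimal. Now use Fact \ref{fact:def}.
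\end{proof}

\section{Coarse dimension below the threshold}\label{sec:below}

We now show that the growth condition cannot be relaxed. The plan is to define $k$-subspaces of $F$ of every dimension. We obtain them as spans of definable sets of prescribed size. Such sets are in turn built from much smaller ones by repeated exponentiation.

Until Theorem \ref{thm:subspaces} is proved, $(F,\sigma)=(F,\Frob_q)$ is finite. Write $\langle B\rangle$ for the $k$-span of $B$, and $\Tr$ for the trace from $F$ to $k$. Since $\sigma$ generates $\operatorname{Gal}(F/k)$, the additive form of Hilbert's Theorem 90 gives
\[
\Tr(z)=0\iff\exists w\ (z=\sigma(w)-w).
\]

\begin{lemma}\label{lem:span}
Let $B\subseteq F$ be non-empty. Then $x\in\langle B\rangle$ if and only if
\[
\forall t\ \exists b\,\exists u\,\exists w\ \bigl(b\in B\ \land\ \sigma(u)=u\ \land\ t(x-ub)=\sigma(w)-w\bigr).
\]
\end{lemma}

\begin{proof}
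For a given $t$, the condition says that $\Tr(tx)=u\Tr(tb)$ for some $b\in B$ and $u\in k$. This is automatic unless $\Tr(tb)=0$ for all $b\in B$, in which case it says that $\Tr(tx)=0$. So the formula defines $B^{\perp\perp}$ for the trace form. This form is non-degenerate, so $B^{\perp\perp}=\langle B\rangle$.
\end{proof}

Adjoining $0$ to $B$ removes the assumption that $B$ is non-empty. The next lemma is an additive counterpart of the coding of subsets in \cite[Theorem 4.1]{Zou}, which goes back to Duret \cite{Du}.

\begin{lemma}\label{lem:code}
Let $S\subseteq F$ with $1\leq|S|\leq n/2$. There is $\xi\in F\setminus S$ such that the elements $1/(\xi-c)$, for $c\in S$, are linearly independent over $k$. For such $\xi$, every subset of $S$ has the form $\{c\in S:\Tr(t/(\xi-c))=0\}$ for some $t\in F$.
\end{lemma}

\begin{proof}
A non-trivial $k$-linear combination of the functions $1/(X-c)$ has fewer than $|S|$ zeros. So, counting also the elements of $S$, we must avoid at most $|S|\,|k|^{|S|}<|k|^{2|S|}\leq|F|$ values of $\xi$. By independence and non-degeneracy of the trace form, every function $S\to k$ then has the form $c\mapsto\Tr(t/(\xi-c))$.
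\end{proof}

\begin{definition}
A formula $\varphi(x,y)$ with $|x|=1$ \emph{counts to $J$} in $(F,\sigma)$ if, for every integer $1\leq j\leq J$, some instance of $\varphi$ has exactly $j$ solutions.
\end{definition}

We have two ways to start counting. The first is enough for $\mathcal T$. The second works even when the fixed field is small, and uses the following special case of a result of Bank, Bary-Soroker and Rosenzweig.

\begin{fact}[{\cite[Proposition 3.6]{BBR}}]\label{fact:galois}
For any field $L$ and any $m>3$, the polynomial $X^m+A_3X^3+A_2X^2+A_1X+A_0$ is separable and has the full symmetric group as its Galois group over $L(A_0,\dots,A_3)$.
\end{fact}

\begin{lemma}\label{lem:start}
\leavevmode
\begin{enumerate}
\item There is a formula that counts to $\min(|k|,n-1)$ in every finite difference field.
\item There is a quantifier-free formula that counts to $\min(q,\lambda/8)-1$ in every finite difference field with $q\geq5$.
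\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume $n\geq2$. Let $\xi$ generate $F$ over $k$, with minimal polynomial $f$. Given $S\subseteq k$ with $|S|<n$, put $P:=\prod_{c\in S}(X-c)$ and $t:=P(\xi)/f'(\xi)$. The partial fraction expansion of $P/f$ is $\sum_{i<n}\sigma^i(t)/(X-\sigma^i(\xi))$. Hence $P(c)/f(c)=-\Tr(t/(\xi-c))$ for $c\in k$, and
\[
S=\{c\in k:\Tr(t/(\xi-c))=0\}.
\]

(2) Let $K$ be the algebraic closure of $F$ and $Q:=|F|$. Put $f_a:=X^q+a_3X^3+a_2X^2+a_1X+a_0$. For $1\leq j\leq\min(q,\lambda/8)$, consider
\[
U_j:=\{(a,x_1,\dots,x_j)\in K^{4+j}:x_1,\dots,x_j\text{ are distinct roots of }f_a\}.
\]
Every component of $U_j$ has dimension at least $4$ and has finite fibres over $K^4$, so it dominates $K^4$. By Fact \ref{fact:galois}, the generic fibre is a single Galois orbit. Hence $U_j$ is irreducible of dimension $4$.

The closure $\overline{U_j}$ is defined over $F$ and has degree at most $q^j$. The set $\overline{U_j}\setminus U_j$ is cut out on it by the hyperplanes $x_i=x_{i'}$, so it has dimension at most $3$ and degree at most $j^2q^j$. Since $Q\geq q^{8j}$, Fact \ref{fact:LW} gives
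\begin{equation}\label{eq:moment}
\bigl||U_j(F)|/Q^4-1\bigr|\leq q^{-2j}+5q^{-3j}+j^2q^{-7j}<\tfrac14.
\end{equation}

Let $R(a)$ be the number of distinct roots of $f_a$ in $F$. Then
\[
|U_j(F)|=\sum_{a\in F^4}R(a)(R(a)-1)\cdots(R(a)-j+1).
\]
Suppose $j+1\leq\min(q,\lambda/8)$. If $R$ took neither of the values $j$ and $j+1$, we would have $|U_{j+1}(F)|\geq2|U_j(F)|$, contradicting \eqref{eq:moment}. So some instance of
\[
\sigma(x)+y_3x^3+y_2x^2+y_1x+y_0=0\ \land\ x\neq y_4
\]
has exactly $j$ solutions.
\end{proof}

\begin{lemma}\label{lem:exp}
For every formula $\varphi$ there is a formula $\varphi'$, whose rank exceeds that of $\varphi$ by at most an absolute constant, with the following property. In any finite difference field in which $\varphi$ counts to an integer $J\geq1$, the formula $\varphi'$ counts to $\min(2^J,n/4)$.
\end{lemma}

\begin{proof}
Let $1\leq j\leq\min(2^J,n/4)$, and let $i\geq1$ be least with $2^i\geq j$. Then $i\leq J$ and $2^i\leq2j\leq n/2$. Take a set $S$ of size $i$ defined by an instance of $\varphi$. Choose $\xi$ as in Lemma \ref{lem:code} and put $B:=\{1/(\xi-c):c\in S\}$.

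The set $H$ of sums of subsets of $B$ has $2^i$ elements. An element $x$ lies in $H$ if and only if, for every $b\in B$, one of $x$ and $x-b$ lies in $\langle B\setminus\{b\}\rangle$. So $H$ is definable by Lemma \ref{lem:span}. Since $|H|\leq n/2$, Lemma \ref{lem:code} applied to $H$ defines a subset of size $j$, using two more parameters. The resulting formula depends only on $\varphi$.
\end{proof}

\begin{theorem}\label{thm:subspaces}
For every formula $\varphi$ of rank $\rho$ and every $h\in\NN$, there is a formula $\psi$ of rank at most $\rho+O(h+1)$ with the following property. Suppose that $\varphi$ counts to an integer $J\geq1$ in a finite difference field $(F,\sigma)$, and that $4\leq n\leq\exp_h(J)$. Then for every $0\leq d\leq n$, some instance of $\psi$ defines a $k$-subspace of $F$ of dimension $d$.
\end{theorem}

\begin{proof}
Applying Lemma \ref{lem:exp} $h$ times, we obtain a formula that counts to $m:=\lfloor n/4\rfloor$. By Lemmas \ref{lem:code} and \ref{lem:span}, there is then a uniformly definable family containing subspaces of all dimensions $1,\dots,m$.

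Let $V,V'$ be non-zero subspaces with $\dim V+\dim V'\leq n$. Fewer than $|F|-1$ elements are quotients of a non-zero element of $V$ by one of $V'$. So $V\cap aV'=0$ for some $a\neq0$. Since $n\leq7m$, every dimension up to $n$ is attained by a space $a_1V_1+\dots+a_7V_7$, with the $V_i$ in our family and the $a_i$ in $F$, possibly zero.
\end{proof}

\noindent\emph{Remark:} The linear height in Theorem \ref{thm:count} is necessary, already for $r=1$. Let $h\geq2$ and consider $(\FF_{q^n},\Frob_q)$ with $n=\exp_h(q)$. By Lemma \ref{lem:start}(1) and Theorem \ref{thm:subspaces}, a formula of rank $O(h)$, independent of $q$, has an instance with $|F|^{1/2}$ solutions. Any valid constant $T$ for this formula satisfies $T\geq|F|^{1/2}\geq\exp_h(q)$.

\begin{corollary}\label{cor:below}
Let $(F,\sigma)$ be a pseudofinite difference field with $n$ infinite. Suppose that $n\preceq|k|$ or $n\preceq\min(q,\lambda)$. Then a single formula in one variable has instances of every dimension in $[0,1]$. In particular $\dF$ is not definable, and every non-negative real number is the dimension of a definable set.
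\end{corollary}

\begin{proof}
In the first case put $J:=\min(|k|,n-1)$, and in the second put $J:=\lfloor\min(q,\lambda/8)\rfloor-1$. Then $J$ is infinite and $n\leq\exp_h(J)$ for some standard $h$. Apply Lemma \ref{lem:start} and Theorem \ref{thm:subspaces} in almost every factor. For $\alpha\in[0,1]$, a subspace of $k$-dimension $\lfloor\alpha n\rfloor$ has coarse dimension $\alpha$. Products with powers of $F$ give the remaining values.
\end{proof}

\begin{theorem}\label{thm:main}
Let $(F,\sigma)=\prod_i(\FF_{q_i^{n_i}},\Frob_{q_i})/\U$ be infinite, and let $\Sigma$ be the set of values of $\dF$ on non-empty definable sets.
\begin{enumerate}
\item If $n$ is finite, then $\Sigma=\frac1n\NN$.
\item If $n$ is infinite and $n\preceq q$, then $\Sigma=\mathbb R^{\geq0}$, and $\dF$ is not definable.
\item If $n\not\preceq q$, then $\Sigma=\NN$, and $\dF$ is definable and additive.
\end{enumerate}
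In particular, if $n>1$, then $\dF$ is integer-valued if and only if $\lim_{\U}(\log^*n_i-\log^*q_i)=+\infty$.
\end{theorem}

\begin{proof}
In case (1), choose a basis of $F$ over $k$. Multiplication is $k$-bilinear and $\sigma$ is $k$-linear. So every definable subset of $F^r$ becomes a subset of $k^{nr}$ definable with parameters in the pure field $k$. By \cite{CDM}, if it is non-empty its size is within a standard factor of $|k|^d$ for some $d\in\NN$, and its dimension is $d/n$. The sets $k^d$ attain all these values.

Case (2) follows from Corollary \ref{cor:below}, since $|k|=q$. Case (3) follows from Corollary \ref{cor:above}, since $|F|\geq n$; the sets $F^d$ attain all integer values.
\end{proof}

\begin{corollary}\label{cor:general}
Let $(F,\sigma)$ be any pseudofinite difference field with $\lambda$ infinite and $q\preceq\max(|k|,\lambda)$. Then $\dF$ is integer-valued if $|F|\not\preceq q$, and takes every non-negative real value otherwise.
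\end{corollary}

\begin{proof}
The first assertion is Corollary \ref{cor:above}. If $|F|\preceq q$, then $n\preceq q$, so $n\preceq|k|$ or $n\preceq\min(q,\lambda)$. As $n\geq\lambda$ is infinite, Corollary \ref{cor:below} applies.
\end{proof}

\begin{example}
A universal formula can already have non-integer dimension in the setting of \cite{HHYZ}. Consider $\prod_p(\FF_{p^{2p}},\Frob_p)/\U$. In each factor, let $\xi$ generate $F$ over $k$ and let $\Tr(e)=1$. The $p$ elements $1/(\xi-c)$, for $c\in k$, are linearly independent, since a relation would give an equation for $\xi$ of degree less than $p$. Their orthogonal complement has $p^p=|F|^{1/2}$ elements, and it is defined by
\[
\forall c\,\forall u\,\forall w\ \bigl(\sigma(c)=c\land\sigma(u)=u\land x=(\xi-c)(ue+\sigma(w)-w)\ \to\ u=0\bigr).
\]
\end{example}

\section{Coarse dimension and algebraic dependence}\label{sec:dep}

In this section we ask which elements have dimension $0$ over a set $A$. Write $A_\sigma$ for the smallest subfield containing $A$ and closed under $\sigma$ and $\sigma^{-1}$. An element is \emph{transformally transcendental} over $A$ if it is not a zero of any non-zero difference polynomial over $A_\sigma$. Zou's conjecture predicts that such an element has dimension $1$ over $A$.

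We will use that our ultraproducts are $\aleph_1$-saturated. Spans in an ultraproduct are taken factor by factor, so Lemma \ref{lem:span} still defines them. Note also that if $q$ is infinite, a non-zero difference polynomial in one variable has at most $q^C$ zeros for some standard $C$. Indeed, replacing $\sigma^j(X)$ by $X^{q^j}$ sends distinct monomials to distinct monomials.

\begin{example}\label{ex:span}
Let $(F,\sigma)\in\mathcal T$ with $q$ and $n/q$ infinite. This covers $\mathcal S$: its members have $n>1$ and integer-valued dimension, so they fall under Theorem \ref{thm:main}(3). Let $\xi$ generate $F$ over $k$ in each factor, and put
\[
V:=\langle 1/(\xi-c):c\in k\rangle.
\]
This is a $\xi$-definable subgroup of $(F,+)$ with $q^q$ elements. Hence $\dF(V)=0$, but no non-zero difference polynomial vanishes on all of $V$. By saturation, some element of $V$ is transformally transcendental over $\xi$.

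A quantifier-free definable subset of $F$ either lies in the zero set of a non-zero difference polynomial or contains the complement of one. So $V$ lies in no such set of dimension $0$. Thus the conclusion of \cite[Theorem 3.2]{Zou} for existentially definable subgroups fails for $\forall\exists$-definable ones.
\end{example}

When the fixed field is small or $\lambda$ grows slowly, the span may have fewer than $q$ elements, and counting no longer helps. We use transcendence degrees instead.

\begin{lemma}\label{lem:smallset}
If $q$ and $\lambda$ are infinite, there is an infinite quantifier-free definable set $S\subseteq F$ with $|S|\leq\sqrt n$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:start}(2), there is such a set of size $\lfloor\min(q-1,\sqrt\lambda)\rfloor$.
\end{proof}

\begin{theorem}\label{thm:counter}
Let $(F,\sigma)$ be a pseudofinite difference field with $q$ and $\lambda$ infinite. There are a finite set $A$ and a subgroup $V$ of $(F,+)$, defined over $A$ by an $\forall\exists$-formula, such that $\dF(V)=0$ and some $b\in V$ is transformally transcendental over $A$. Thus $\dF(b/A)=0$, while $b$ has transformal transcendence degree $1$ over $A$.
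\end{theorem}

\begin{proof}
Let $S$ be as in Lemma \ref{lem:smallset}, defined over a finite set $A_0$, and put $E:=(A_0)_\sigma$. By saturation, choose $c_1,c_2,\ldots\in S$ algebraically independent over $E$. Put $E':=(E\cup\{c_1,c_2,\dots\})_\sigma$. Since $q^C<|F|$ for all standard $C$, saturation also gives $\xi$ transformally transcendental over $E'$. The elements $\xi_i:=\sigma^i(\xi)$, for $i\in\mathbb Z$, are algebraically independent over $E'$.

Let $A:=A_0\cup\{\xi\}$ and $V:=\langle1/(\xi-c):c\in S\setminus\{\xi\}\rangle$. By Lemma \ref{lem:span}, $V$ is $\forall\exists$-definable over $A$. Since $|V|\leq|k|^{\sqrt n}$, we have $\dF(V)=0$.

Fix a standard $j\geq1$. Put $v:=\sum_{t=1}^j1/(\xi-c_t)\in V$ and
\[
v_i:=\sigma^i(v)=\sum_{t=1}^j\frac1{\xi_i-\sigma^i(c_t)}.
\]
We claim that $v_0,\dots,v_{j-1}$ are algebraically independent over $A_\sigma=E(\xi_i:i\in\mathbb Z)$. Suppose instead that $v_l$ is algebraic over $A_\sigma(v_0,\dots,v_{l-1})$ for some $l<j$. Consider the fields
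\[
L_0:=E(\xi_i:i\neq l)\ \subseteq\ L:=L_0(v_0,\dots,v_{l-1})\ \subseteq\ L':=E'(\xi_i:i\neq l).
\]
Then $\xi_l$ is transcendental over $L'$, and $v_l\in L'(\xi_l)$ is algebraic over $L(\xi_l)$. The field $L^{\mathrm{alg}}(\xi_l)$ is relatively algebraically closed in $(L')^{\mathrm{alg}}(\xi_l)$. So $v_l$ is a rational function of $\xi_l$ over $L^{\mathrm{alg}}$, and its poles $\sigma^l(c_1),\dots,\sigma^l(c_j)$ lie in $L^{\mathrm{alg}}$. These $j$ elements are algebraically independent over $E$. They remain so over $L_0$, because the $\xi_i$ are independent over $E'$. But $L$ has transcendence degree at most $l<j$ over $L_0$. This contradiction proves the claim.

As $j$ was arbitrary, finitely many non-zero difference polynomials over $A_\sigma$ are always simultaneously non-zero at some point of $V$. Saturation gives $b$.
\end{proof}

The elements of the group in Example \ref{ex:span} are rational functions of $\xi$ of degree at most $q$. This suggests the right notion of dependence.

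\begin{definition}
For $A\subseteq F$, let $\cl(A)$ be the set of $b=(b_i)/\U$ with the following property. There are a finite tuple $a=(a_i)/\U$ from $A$, a standard $h$, and polynomials $P_i(X,Y)$ over $\FF_{p_i}$ of degree at most $\exp_h(q_i)$, such that for almost all $i$,
\[
P_i(X,a_i)\neq0\qquad\text{and}\qquad P_i(b_i,a_i)=0.
\]
\end{definition}

The polynomials $P_i$ may vary arbitrarily with $i$. To place their roots in a definable set of dimension $0$, we first capture all low powers of an element. For $x$ in any field containing $k=\FF_q$, define
\[
M_0(x):=kx+kx^2,\qquad M_{h+1}(x):=\Bigl\langle\frac u{1+v}:u,v\in M_h(x),\ v\neq-1\Bigr\rangle.
\]
These spaces increase with $h$. Put $d_0:=2$ and $d_{h+1}:=q^{d_h}-1$. By induction, $d_{h+1}>\exp_h(q)$.

\begin{lemma}\label{lem:powers}
\leavevmode
\begin{enumerate}
\item We have $x^j\in M_{2h}(x)$ for $1\leq j\leq d_h$.
\item Every function in $M_h(X)\subseteq k(X)$ vanishes at $0$. Every element of $M_h(x)$ equals $g(x)$ for some $g\in M_h(X)$ with no pole at $x$.
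\item The size of $M_h(X)$ and the degrees of its elements are at most $\exp_{h'}(q)$, where $h'$ depends only on $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (2) is immediate by induction. For (3), note that $|M_{h+1}(X)|\leq q^{|M_h(X)|^2}$, and that each step multiplies the maximal degree by at most $2|M_h(X)|^2$.

We prove (1) by induction. Put $d:=d_h$, $N:=q^d-1$ and $L:=1-X^N$. The induction hypothesis says that $g(x)\in M_{2h}(x)$ for every $g\in k[X]$ with $\deg g\leq d$ and $g(0)=0$. If $L(x)=0$, then $x$ has degree at most $d$ over $k$, so $M_{2h}(x)$ already contains all positive powers of $x$.

Suppose $L(x)\neq0$. The polynomial $L$ is a product of distinct irreducible polynomials $\pi$ with $\deg\pi\leq d$ and $\pi(0)=1$. For $1\leq j\leq N$, expand $X^{j-1}/L$ in partial fractions and multiply by $X$. This gives
\[
\frac{X^j}{L}=\sum_\pi\frac{Xg_\pi}{1+(\pi-1)},\qquad\deg g_\pi<\deg\pi.
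\]
Hence $u_j:=x^j/L(x)$ lies in $M_{2h+1}(x)$. Since $1+u_N=1/L(x)$, we get $x^j=u_j/(1+u_N)\in M_{2h+2}(x)$.
\end{proof}

\begin{theorem}\label{thm:closure}
Let $(F,\sigma)\in\mathcal T$ with $n\not\preceq q$. For all $b\in F$ and $A\subseteq F$,
\[
\dF(b/A)=0\iff b\in\cl(A).
\]
Moreover, $\cl$ is a pregeometry, and $\dF(a/A)$ is the $\cl$-dimension of $a$ over $A$ for every finite tuple $a$.
\end{theorem}

\begin{proof}
Call a number \emph{small} if it is $\preceq q$. As in Corollary \ref{cor:above}, a non-empty definable set of small size has dimension $0$. We work in almost all factors and omit the index $i$.

Suppose $\dF(b/A)=0$. Since $\dF$ is integer-valued, $b$ satisfies a formula $\varphi(x,a)$ over $A$ of dimension $0$. Replace $\sigma(t)$ by $t^q$ and apply Corollary \ref{cor:onevar}. The number $T$ is small, so the first alternative would give dimension $1$. The second alternative shows that $b\in\cl(A)$.

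Conversely, let $P$ and $a=(a_1,\dots,a_r)$ witness $b\in\cl(A)$. We may assume $b\neq0$. Choose a standard $h$ with $\deg P\leq d_h$, and write $M$ for $M_{2h}$. By Lemma \ref{lem:span}, the relation $z\in M(x)$ is $\emptyset$-definable. Hence the following sets are definable over $a$:
\begin{align*}
U&:=\langle u_1\cdots u_r:u_j\in M(a_j)\cup\{1\}\rangle,\\
D&:=\{x\in F:\langle uv:u\in U,\ v\in M(x)\rangle\text{ contains a non-zero element of }U\}.
\end{align*}
By Lemma \ref{lem:powers}, $U$ has small size and contains all coefficients of $P(X,a)$. Divide the equation $P(b,a)=0$ by the lowest power of $b$ with a non-zero coefficient. We obtain $u_0+\sum_{j=1}^{d_h}u_jb^j=0$, with all $u_j\in U$ and $u_0\neq0$. By Lemma \ref{lem:powers}(1), $b\in D$.

Let $G\subseteq F(X)$ be the $k$-span of the functions $ug$ with $u\in U$ and $g\in M(X)$. By Lemma \ref{lem:powers}(2), every element of $D$ is a zero of $g-u$ for some $g\in G$ and $u\in U\setminus\{0\}$. This function is non-zero, because $g(0)=0$. By Lemma \ref{lem:powers}(3), the number of such functions and their degrees are small. So $D$ has small size, and $\dF(b/A)=0$.

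Finally, $\dF$ is additive and takes only the values $0$ and $1$ on single elements. Computing $\dF(bc/A)$ in both orders gives transitivity and exchange for $\cl$. Additivity also shows that $\dF(a/A)$ is the number of indices $j$ with $a_j\notin\cl(A\cup\{a_1,\dots,a_{j-1}\})$.
\end{proof}

\section{Wildness and small fixed fields}\label{sec:wild}

We end with pseudofinite difference fields outside $\mathcal T$, where the fixed field may be finite although $q$ is infinite.

\subsection{Non-tameness}

Zou's proof that the members of $\mathcal S$ are wild uses the fixed field as an infinite definable set of logarithmic size. In \cite[Section 4.3]{Zou} she leaves open what happens when the fixed field is finite. Lemma \ref{lem:smallset} provides a substitute for it.

\begin{corollary}
Let $(F,\sigma)$ be a pseudofinite difference field with $q$ and $\lambda$ infinite. Then its theory is undecidable and has both TP2 and the strict order property.
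\end{corollary}

\begin{proof}
Let $S$ be as in Lemma \ref{lem:smallset}. By Lemma \ref{lem:code}, all internal subsets of $S$ are defined by instances of one formula. An increasing chain of finite subsets gives the strict order property. For TP2, identify a finite subset of $S$ with the set of functions $\eta:\{1,\dots,m\}\to\{1,\dots,m\}$, and use the array of sets $\{\eta:\eta(i)=j\}$, for every $m$.

Since $S$ is infinite and $|S|\leq\log_2|F|$, \cite[Corollary 4.1]{Zou} shows that $(F,S)$ interprets an infinite ultraproduct of initial segments of $\NN$ with truncated addition and multiplication. Undecidability follows as in \cite[Corollary 4.2]{Zou}.
\end{proof}

\subsection{Further remarks}

\begin{enumerate}
\item The hypothesis $q\preceq\max(|k|,\lambda)$ cannot be removed from Corollary \ref{cor:general}. For odd $j\geq3$, let $m_j$ be an odd multiple of $j$, and consider
\[
\prod_j\bigl(\FF_{2^{jm_j+2}},\Frob_{2^{m_j}}\bigr)/\U
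\qquad\text{and}\qquad
\prod_j\bigl(\FF_{2^{jm_j}},\Frob_{2^{m_j+1}}\bigr)/\U.
\]
Both have fixed field $\FF_2$, infinite $\lambda$, and $|F|\preceq q$.

For fixed $j$, Ryten \cite{Ry} proved that the fields $(\FF_{2^{jm+2}},\Frob_{2^m})$ form a one-dimensional asymptotic class, so they satisfy the estimates of \cite{CDM}. Enumerate the formulas. Take $m_j$ so large that $\log|D|/\log|F|$ is within $1/j$ of an integer for all non-empty sets $D$ defined by instances of the first $j$ formulas. Then $\dF$ is integer-valued in the first ultraproduct.

In the second, the map $x\mapsto\sqrt{\sigma(x)}$ is definable and equals $\Frob_{2^{m_j}}$ in each factor. By Theorem \ref{thm:main}(2), all non-negative reals occur as dimensions. So both behaviours are possible when $|F|\preceq q$ and $q\not\preceq\max(|k|,\lambda)$. We do not have a classification in this range.

\item In $\mathcal S$, coarse dimension agrees with transformal transcendence degree for existential types, by \cite[Theorem C]{HHYZ} and \cite[Theorem 3.1]{Zou}. By Theorem \ref{thm:counter}, this fails for $\forall\exists$-formulas. We do not know whether, in a member of $\mathcal S$, a universally definable set of dimension $0$ can contain an element transformally transcendental over its parameters.
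\end{enumerate}

\end{document}
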